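\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,comma]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Uscr}{\mathcal{U}}
\newcommand{\bomc}{\mathrm{BOMC}}

\title{\bf Choosing Trees for the Traveling Salesman:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vygen showed that the best-of-many Christofides algorithm, run on a suitable
convex combination of spanning trees, solves the metric $s$-$t$-path TSP within
a factor $1.599$ of the value of the natural linear programming relaxation.
We give a short, self-contained proof with the factor
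$1+\frac{1}{1+\ln 2}<1.591$.

The main step is a new proof of the tree decomposition theorem of Gottschalk and
Vygen. It comes down to using a tie-breaking rule for Kruskal's algorithm twice,
once for each side of the narrow cuts. Parity correction is then bounded by a
vector with only two terms.

\medskip\noindent
{\bf keywords:} traveling salesman problem, $s$-$t$-path TSP, integrality ratio,
spanning tree polytope
\end{abstract}

\section{Introduction}

The algorithm of \citet{Chr76} for the traveling salesman problem (TSP) takes a
spanning tree and repairs the parities of its degrees. For the path version of
the problem, it pays to try all trees of a convex combination that represents an
optimum LP solution. \citet{Vyg16} discovered that it also pays to choose this
convex combination with care. His main theorem says that one can compute a
combination, in deterministic polynomial time, for which the best resulting path
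costs at most $1.599$ times the LP value. In particular, the integrality ratio
of the LP is at most $1.599$.

We prove this with $1.591$ in place of $1.599$ (Theorem~\ref{main}). The LP and
the treatment of each tree are the same as in Vygen's paper. The procedure that
selects the convex combination is different: ours replaces his reassembling
step, and we make no claim about the particular output of that step. Better
constants are known. Our contribution is the simplicity of the proof.

\subsection{The \boldmath$s$-$t$-path TSP}

An instance consists of a set $V$ of $n$ cities, two distinct cities $s$ and
$t$, and nonnegative symmetric costs $c$ that obey the triangle inequality. The
goal is a cheapest Hamiltonian path from $s$ to $t$. An \emph{$\{s,t\}$-tour} is
a connected multigraph on $V$ whose odd-degree vertices are $s$ and $t$.
Shortcutting an Eulerian walk turns any $\{s,t\}$-tour into a Hamiltonian
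$s$-$t$-path of no greater cost, so we only look for $\{s,t\}$-tours.

\subsection{Previous work}

\citet{Hoo91} proved that Christofides' algorithm has ratio $\frac53$ for paths.
\citet{AnKS15} introduced the best-of-many algorithm and obtained
$\frac{1+\sqrt5}{2}$, which \citet{Seb13} lowered to $\frac85$. Both bounds hold
for every convex combination. \citet{Vyg16} reached $1.599$ by classifying the
trees at each narrow cut and exchanging edges between trees of certain types.

Two routes to stronger LP-relative bounds have been found since. The first rests
on a decomposition theorem of \citet{GotV18} (Theorem~\ref{layering} below),
which extends a result of \citet{Gao13}. They proved it by edge exchanges and
derived the ratio $1.566$ within Vygen's analysis. \citet{SchSTZ18} gave a
shorter proof of the decomposition theorem. They define a matroid of admissible
trees and verify the condition of the matroid partition theorem by studying how
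tight sets meet the levels between narrow cuts. Combining the decomposition with
the deletion of tree edges, \citet{SebZ19} obtained $\frac32+\frac1{34}$; their
analysis was sharpened by \citet{TraV19} and \citet{Zho20}.

The second route, due to \citet{Tra20}, gives $\frac{11}{7}$ from an arbitrary
convex combination, even for $T$-tours. It deletes tree edges, bounds the cost
of reconnection by Hall's theorem, and combines three upper bounds coming from
two algorithms.

The $\frac32$-approximation algorithm of \citet{Zen19} is compared to an optimum
path and does not bound the integrality ratio. The monograph of \citet{TraV24}
surveys the area; our comparisons refer to the original papers.

\subsection{Notation and standard tools}

Let $E$ be the edge set of the complete graph on $V$. For $U\subseteq V$, the
edges with one end in $U$ form $\delta(U)$, and those with both ends in $U$ form
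$E[U]$. We write $x(H)=\sum_{e\in H}x_e$ and $c(x)=\sum_{e\in E}c(e)x_e$, and
$\chi^H$ is the incidence vector of $H\subseteq E$. A \emph{chain} is a nonempty
family of nonempty subsets of $V$ that is totally ordered by inclusion.

A \emph{tree} is the edge set of a spanning tree, $\Sscr$ is the set of all
trees, and $P$ is the convex hull of their incidence vectors. For
$\emptyset\ne U\subseteq V$ define the affine function
\[
 d_U(z)\ :=\ |U|-1-z(E[U]) \qquad (z\in\mathbb{R}^E).
\]
For a tree $S$, the number $d_U(\chi^S)$ is a nonnegative integer. It is zero if
and only if $S$ induces a connected graph on $U$; then we say that $S$
\emph{connects} $U$. A tree has exactly one edge in $\delta(U)$ if and only if
it connects both $U$ and $V\setminus U$.

Apart from elementary facts on polytopes and minimum cuts, we use four classical
results.
\begin{itemize}
\item $P$ consists of the vectors $z\ge0$ with $d_V(z)=0$ and $d_U(z)\ge0$ for
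all $\emptyset\ne U\subseteq V$ \citep{Edm70}.
\item Scanning the edges in any order of nondecreasing weight, and keeping those
that close no circuit, yields a minimum weight tree \citep{Kru56}.
\item Let $T\subseteq V$ with $|T|$ even. A \emph{$T$-join} is an edge set whose
set of odd-degree vertices is $T$. A cheapest $T$-join can be found in
polynomial time. It costs at most $c(y)$ for every $y\ge0$ such that
$y(\delta(U))\ge1$ whenever $|U\cap T|$ is odd \citep{EdmJ73}.
\item For polytopes defined by rational inequalities of polynomial encoding
length, linear optimization and separation are polynomially equivalent. Given
either, one can write a rational point of the polytope as a convex combination
of vertices in polynomial time \citep[Chapter~6]{GroLS88}.
\end{itemize}

\subsection{Best-of-many Christofides}

Throughout, $x^*$ is an optimum solution of the relaxation
\begin{equation}\label{lp}
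\begin{array}{lrcll}
\min\ c(x)\\
\text{subject to} & x(\delta(U)) &\ge& 2 & (\emptyset\ne U\subsetneq V,\ |U\cap\{s,t\}|\text{ even})\\
& x(\delta(U)) &\ge& 1 & (\emptyset\ne U\subsetneq V,\ |U\cap\{s,t\}|\text{ odd})\\
& x(\delta(\{v\})) &=& 2 & (v\in V\setminus\{s,t\})\\
& x(\delta(\{v\})) &=& 1 & (v\in\{s,t\})\\
& x_e &\ge& 0 & (e\in E).
\end{array}
\end{equation}
It can be computed in polynomial time, as separation reduces to minimum cuts.
Summing the degree constraints over $U$ gives
$2x^*(E[U])+x^*(\delta(U))=2|U|-|U\cap\{s,t\}|$, that is,
\begin{equation}\label{deficit}
 d_U(x^*)\ =\ \tfrac12\bigl(x^*(\delta(U))+|U\cap\{s,t\}|\bigr)-1 .
\end{equation}
This is nonnegative, and zero for $U=V$. Hence $x^*\in P$, and so
$x^*=\sum_{S\in\Sscr}p_S\chi^S$ for some probability distribution $p$ on $\Sscr$.

For a tree $S$, let $T_S$ be the symmetric difference of $\{s,t\}$ and the set
of odd-degree vertices of $S$. Adding a $T_S$-join to $S$ produces an
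$\{s,t\}$-tour. Given $p$, the best-of-many Christofides algorithm adds a
cheapest $T_S$-join to each tree $S$ with $p_S>0$ and returns the cheapest of
these tours. We denote its cost by $\bomc(p)$.

\subsection{Narrow cuts}

A cut is \emph{narrow} if its $x^*$-value is below 2. By (\ref{lp}), every
narrow cut separates $s$ from $t$. For $0\le\lambda<1$ let
\begin{align*}
 \Ascr_\lambda &:= \{A : s\in A\subseteq V\setminus\{t\},\ x^*(\delta(A))<2-\lambda\},\\
 \Bscr_\lambda &:= \{V\setminus A : A\in\Ascr_\lambda\}.
\end{align*}
These families shrink as $\lambda$ grows, and $\{s\}\in\Ascr_\lambda$ always.

\begin{lemma}[\citet{AnKS15}]\label{narrow}
$\Ascr_\lambda$ and $\Bscr_\lambda$ are chains.
\end{lemma}

\begin{proof}
If $A,A'\in\Ascr_\lambda$ were incomparable, then $A\setminus A'$ and
$A'\setminus A$ would be nonempty subsets of $V\setminus\{s,t\}$. This would give
\[
 4\ \le\ x^*(\delta(A\setminus A'))+x^*(\delta(A'\setminus A))
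 \ \le\ x^*(\delta(A))+x^*(\delta(A'))\ <\ 4. \qedhere
\]
\end{proof}

\subsection{New approach}

We want trees that have a single edge in many narrow cuts, because their parity
correction is cheap (Section~\ref{sec:vectors}). Rather than looking at the cuts
or the levels between them, we look at their two sides separately. By
(\ref{deficit}), each side $U$ of a narrow cut has $d_U(x^*)<\frac12$, so in any
convex combination it is connected by more than half of the trees. Thus any one
$s$-side and any one $t$-side are connected by a common tree. Kruskal's
algorithm lets us pass from one set to a whole chain, and doing so twice handles
all narrow cuts at once. This argument (Lemma~\ref{twochains}) is the new
ingredient. It takes the place of the edge exchanges of \citet{GotV18} and the
matroid partition argument of \citet{SchSTZ18}.

The other ideas are borrowed. Bounding parity correction by a fractional vector
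goes back to \citet{Wol80}, and combining $x^*$ with $\chi^S$ to \citet{AnKS15}.
\citet{SchSTZ18} already used $d_U(x^*)<1$ to find a tree that connects $U$, and
they noted that the decomposition can be built by removing one tree at a time.
The weighted average in Section~\ref{sec:ratio} is that of \citet{TraV19}. We
take their weight function to be $h(\lambda)=\frac1{1+\lambda}$, for which
neither edge deletion nor additional correction terms are needed.

\section{Correction vectors}\label{sec:vectors}

It is convenient to index the trees of a convex combination by the unit
interval.

\begin{definition}\label{deflayering}
A \emph{layering} is a family of trees $(S_\lambda)_{0\le\lambda<1}$, constant
on each of finitely many intervals $[a,b)$ that partition $[0,1)$, such that
\begin{itemize}
\item[\rm(a)] $x^*=\int_0^1\chi^{S_\lambda}\,\mathrm{d}\lambda$, and
\item[\rm(b)] $|S_\lambda\cap\delta(A)|=1$ for all $0\le\lambda<1$ and
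$A\in\Ascr_\lambda$.
\end{itemize}
Its \emph{distribution} $p$ assigns to each tree $S$ the total length $p_S$ of
the intervals on which $S_\lambda=S$.
\end{definition}

\begin{lemma}\label{correction}
Let $0\le\lambda<1$, and let $S$ be a tree with $|S\cap\delta(A)|=1$ for all
$A\in\Ascr_\lambda$. Then a cheapest $T_S$-join costs at most
$\frac{c(x^*)+\lambda c(S)}{2+\lambda}$.
\end{lemma}

\begin{proof}
Let $y:=x^*+\lambda\chi^S$. It suffices to show $y(\delta(U))\ge2+\lambda$
whenever $|U\cap T_S|$ is odd, or equivalently, whenever
$|S\cap\delta(U)|+|U\cap\{s,t\}|$ is odd.

If $|U\cap\{s,t\}|$ is even, then $x^*(\delta(U))\ge2$ and
$|S\cap\delta(U)|\ge1$, and we are done. Otherwise we may assume $s\in U$ and
$t\notin U$. Now $|S\cap\delta(U)|$ is even, hence at least 2. So
$U\notin\Ascr_\lambda$, and $y(\delta(U))\ge(2-\lambda)+2\lambda$.
\end{proof}

\section{Choosing the trees}

In this section we show that a layering exists and can be computed.

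\subsection{Two-chain lemma}

For a face $F$ of $P$ and a family $\Uscr$ of nonempty vertex sets, let
\[
 F(\Uscr)\ :=\ \{z\in F : d_U(z)=0\text{ for all }U\in\Uscr\}.
\]
Since each $d_U$ is nonnegative on $P$, this is again a face of $P$, possibly
empty. Its vertices are the trees in $F$ that connect every member of $\Uscr$.
We begin with a familiar property of the greedy algorithm.

\begin{lemma}\label{onechain}
Let $F$ be a face of $P$ and $\Uscr$ a chain. If $F(\{U\})\ne\emptyset$ for
every $U\in\Uscr$, then $F(\Uscr)\ne\emptyset$.
\end{lemma}

\begin{proof}
Choose $w\in\mathbb{R}^E$ such that $F$ is the set of minimizers of $w$ over
$P$. Sort the edges by nondecreasing $w$, breaking ties so that, for every
$U\in\Uscr$, edges in $E[U]$ precede edges outside $E[U]$. This is possible
because the sets $E[U]$ are nested. Let $S$ be the tree that Kruskal's algorithm
builds from this order. Then $\chi^S\in F$.

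Let $U\in\Uscr$. For small $\varepsilon>0$, our order is also nondecreasing for
the weights $w-\varepsilon\chi^{E[U]}$, so $S$ is a minimum tree for these
weights as well. As $w$ is constant on $F$, no tree in $F$ has more edges in
$E[U]$ than $S$. Some tree in $F$ connects $U$, and therefore $S$ does.
\end{proof}

\begin{lemma}\label{twochains}
Let $F$ be a face of $P$ and $z\in F$. Let $\Ascr$ and $\Bscr$ be chains with
$d_U(z)<\frac12$ for all $U\in\Ascr\cup\Bscr$. Then some tree in $F$ connects
every member of $\Ascr\cup\Bscr$.
\end{lemma}

\begin{proof}
Let $A\in\Ascr$ and $B\in\Bscr$. The affine function $d_A+d_B$ is less than 1 at
$z$, and hence at some vertex of $F$. There it is a nonnegative integer, so it
is zero. Thus
\[
 F(\{A,B\})\ne\emptyset\qquad\text{for all }A\in\Ascr\text{ and }B\in\Bscr .
\]
Lemma~\ref{onechain}, for the face $F(\{B\})$ and the chain $\Ascr$, gives
\[
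 F(\Ascr\cup\{B\})\ne\emptyset\qquad\text{for all }B\in\Bscr .
\]
Lemma~\ref{onechain}, for the face $F(\Ascr)$ and the chain $\Bscr$, now gives
$F(\Ascr\cup\Bscr)\ne\emptyset$.
\end{proof}

\subsection{Resulting distribution}

We follow the usual proof of Carath\'eodory's theorem and let
Lemma~\ref{twochains} pick the vertex in each step.

\begin{theorem}[\citet{GotV18}]\label{layering}
There exists a layering.
\end{theorem}

\begin{proof}
We maintain a number $\lambda<1$, trees $S_\mu$ ($0\le\mu<\lambda$) that satisfy
Definition~\ref{deflayering}(b), and a point $z\in P$ with
\begin{equation}\label{invariant}
 x^*\ =\ \int_0^\lambda\chi^{S_\mu}\,\mathrm{d}\mu\ +\ (1-\lambda)z .
\end{equation}
At the start, $\lambda=0$ and $z=x^*$.

Let $U\in\Ascr_\lambda\cup\Bscr_\lambda$. Each tree $S_\mu$ with $\mu<\lambda$
has exactly one edge in $\delta(U)$, so it connects $U$. Applying the affine
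function $d_U$ to (\ref{invariant}) and using (\ref{deficit}), we get
\[
 (1-\lambda)\,d_U(z)\ =\ d_U(x^*)\ =\ \frac{x^*(\delta(U))-1}{2}
 \ <\ \frac{1-\lambda}{2}.
\]
So $d_U(z)<\frac12$. Let $F$ be the smallest face of $P$ containing $z$. By
Lemmas~\ref{narrow} and~\ref{twochains}, some tree $S$ in $F$ connects every
member of $\Ascr_\lambda\cup\Bscr_\lambda$. Then $|S\cap\delta(A)|=1$ for all
$A\in\Ascr_\lambda$, so $S$ may serve as $S_\mu$ for any $\mu\ge\lambda$.

If $z=\chi^S$, set $S_\mu:=S$ on $[\lambda,1)$ and stop. Otherwise, follow the
ray from $\chi^S$ through $z$ to its last point $z'$ in $F$. Since $z$ lies in
the relative interior of $F$, we have $z=\theta\chi^S+(1-\theta)z'$ with
$0<\theta<1$. Let $\lambda':=\lambda+\theta(1-\lambda)$ and set $S_\mu:=S$ on
$[\lambda,\lambda')$. Then (\ref{invariant}) holds for $\lambda'$ and $z'$, and
we continue with these. As $z'$ lies in a proper face of $F$, the dimension
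drops in each step, and the process ends.
\end{proof}

Once existence is known, the computation is routine.

\begin{corollary}\label{compute}
Given $x^*$, a layering can be computed in polynomial time.
\end{corollary}

\begin{proof}
Let $A\in\Ascr_0$. By Lemma~\ref{narrow}, there are $u\in A$ and $v\notin A$
that are separated by no other narrow cut. So $\delta(A)$ is the unique minimum
$u$-$v$-cut with respect to $x^*$. Hence we can find $\Ascr_0$ by one minimum
cut computation for each pair of vertices.

Let $0<\lambda_1<\dots<\lambda_k=1$ be the distinct values of $2-x^*(\delta(A))$
for $A\in\Ascr_0$, and let $\lambda_0:=0$. Then $k<n$, and $\Ascr_\lambda$ is
constant on each interval $[\lambda_{i-1},\lambda_i)$. Consider the faces
$P_i:=P(\Ascr_{\lambda_{i-1}}\cup\Bscr_{\lambda_{i-1}})$ and the linear system
\[
 x^*=\sum_{i=1}^k(\lambda_i-\lambda_{i-1})z^i,\qquad z^i\in P_i\quad(i=1,\dots,k).
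\]
Averaging the layering of Theorem~\ref{layering} over each interval shows that
the system is feasible. We can separate over $P$, and each $P_i$ is obtained
from $P$ by adding fewer than $2n$ known equations. So in polynomial time we can
find a solution and write each $z^i$ as a convex combination of trees in $P_i$.
Finally, we divide $[\lambda_{i-1},\lambda_i)$ among these trees in proportion
to their coefficients.
\end{proof}

\section{The approximation ratio}\label{sec:ratio}

\begin{theorem}\label{main}
Let $\rho:=1+\frac{1}{1+\ln2}<1.591$. A distribution $p$ on $\Sscr$ with
\[
 x^*=\sum_{S\in\Sscr}p_S\chi^S \qquad\text{and}\qquad \bomc(p)\le\rho\,c(x^*)
\]
can be computed in polynomial time. Consequently, the $s$-$t$-path TSP has a
deterministic polynomial-time $\rho$-approximation algorithm, and the LP
{\rm(\ref{lp})} has integrality ratio at most $\rho$.
\end{theorem}

\begin{proof}
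Let $p$ be the distribution of a layering $(S_\lambda)$, computed by
Corollary~\ref{compute}. For every $0\le\lambda<1$, Lemma~\ref{correction} gives
\[
 \bomc(p)\ \le\ c(S_\lambda)+\frac{c(x^*)+\lambda c(S_\lambda)}{2+\lambda}.
\]
Multiplying by $\frac{2+\lambda}{1+\lambda}$ turns this into
\[
 \Bigl(1+\frac1{1+\lambda}\Bigr)\bomc(p)\ \le\ 2c(S_\lambda)+\frac{c(x^*)}{1+\lambda}.
\]
Integrate over $[0,1)$. Since $\int_0^1c(S_\lambda)\,\mathrm{d}\lambda=c(x^*)$,
we obtain
\[
 (1+\ln2)\,\bomc(p)\ \le\ (2+\ln2)\,c(x^*),
\]
which is the claimed bound. The two consequences follow by shortcutting the tour,
because $c(x^*)$ is a lower bound on the cost of every Hamiltonian $s$-$t$-path.
\end{proof}

\section{Discussion}

If only the path is wanted, the layering need not be computed, as \citet{SebZ19}
observed for their algorithm. Replacing the trees on $[\lambda_{i-1},\lambda_i)$
by a cheapest tree in $P_i$ preserves property (b) and does not increase
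$\int_0^1c(S_\lambda)\,\mathrm{d}\lambda$, and the last proof uses nothing else.
Kruskal's algorithm finds such a tree if the edges are sorted first by the
number of cuts $\delta(A)$, $A\in\Ascr_{\lambda_{i-1}}$, that contain them, and
then by cost. So after the LP is solved and its narrow cuts are found, fewer
than $n$ spanning tree and $T$-join computations achieve the ratio $\rho$.

The bounds of \citet{GotV18}, \citet{SebZ19}, \citet{TraV19} and \citet{Zho20}
all start from Theorem~\ref{layering}, so its new proof shortens their
derivations too. Our argument does not decide whether the best-of-many
Christofides algorithm beats $\frac85$ for \emph{every} distribution
representing $x^*$, nor whether the integrality ratio of (\ref{lp}) equals
$\frac32$.

\end{document}
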